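\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tM}{\widetilde M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Conformal vector fields on Vaisman manifolds]{Conformal vector fields on compact Vaisman manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Moroianu and Ornea: on a compact Vaisman manifold every conformal vector field is Killing, and it is holomorphic unless the manifold is locally conformally hyperk\"ahler or a diagonal Hopf manifold. The first assertion comes from one application of H\"older's inequality. The second comes from the fact that a strictly convex function has no interior maximum. Neither the structure theorem for Vaisman manifolds nor Gallot's theorem on cones is used.
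\end{abstract}

\maketitle

\section{Introduction}

We begin with the few notions of locally conformally K\"ahler (LCK) geometry that the proof requires.

Let $(M,J)$ be a connected complex manifold of complex dimension $n\ge2$. Let $g$ be a Hermitian metric on it, with Levi-Civita connection $\nabla$ and fundamental form $\omega=g(J\cdot,\cdot)$. The metric is \emph{LCK} if $d\omega=\theta\wedge\omega$ for a closed one-form $\theta$, the \emph{Lee form}. The \emph{minimal Weyl connection} is then
\begin{equation}\label{weyl}
D_XY=\nabla_XY-\tfrac12\big(\theta(X)Y+\theta(Y)X-g(X,Y)\theta^\sharp\big).
\end{equation}
It depends only on $J$ and the conformal class of $g$.

Tensors on $M$ and their lifts to the universal cover $\tM$ will be denoted by the same letters. On $\tM$ we have $\theta=du$, and $h:=e^{-u}g$ is a K\"ahler metric with Levi-Civita connection $D$. Deck transformations are holomorphic homotheties of $h$. In particular $DJ=0$, and $D$-parallel transport preserves orthogonality. A vector field is \emph{affine} if its local flow preserves $D$.

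The metric $g$ is \emph{Vaisman} if $\theta$ is non-zero and $\nabla$-parallel. We then multiply $g$ by a constant so that $|\theta|_g=2$, and set $E:=-\frac12\theta^\sharp$. Since $\nabla E=0$, $\theta(E)=-2$ and $|E|_g=1$, formula \eqref{weyl} and the definition of $h$ give
\begin{equation}\label{euler}
D_XE=X\quad\text{for all }X,\qquad\qquad h=|E|_h^2\;g .
\end{equation}

\begin{definition}
An LCK manifold is \emph{locally conformally hyperk\"ahler} (LCHK) if it carries a $D$-parallel orthogonal complex structure $K$ with $JK=-KJ$. It is a \emph{diagonal Hopf manifold} if it has a finite unramified covering biholomorphic to $(\CM^n\setminus\{0\})/\langle L\rangle$, where $L$ is a diagonalizable linear contraction.
\end{definition}

\begin{remark}
Finite quotients are counted among Hopf manifolds here, as they implicitly are in \cite[Remark 2.4(i)]{mo}. The theorem would be false otherwise. Indeed, the quotient of $\CM^3\setminus\{0\}$ by $\langle 2\,\id,-\id\rangle$, with the metric $|dz|^2/|z|^2$, is Vaisman. Its fundamental group is not $\ZM$, and it is not LCHK because $n$ is odd. Yet every element of $\mathfrak{so}(6)\setminus\mathfrak{u}(3)$ defines a non-holomorphic Killing field on it.
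\end{remark}

The purpose of this note is to prove, by elementary means, the two results announced by Moroianu and Ornea in \cite{mo}:
\begin{itemize}
\item On a compact Vaisman manifold, conformal vector fields are Killing. They are holomorphic if the manifold is neither LCHK nor a diagonal Hopf manifold (Theorem \ref{main}, the main result).
\item On an LCK manifold which is not LCHK and for which $\mathrm{Hol}_0(D)$ is irreducible, the affine vector fields are exactly the conformal holomorphic ones (Corollary \ref{aff}).
\end{itemize}

The original proof of the first result writes $M$ as a mapping torus, using the structure theorem of \cite{ov}. It then solves the conformal Killing equation on mapping tori, shows by a Hodge-theoretic argument that the Lee form is preserved, and applies Gallot's theorem \cite[Proposition 3.1]{gal} on the holonomy of cones. The structure theorem was later found to require LCK rank one \cite{ov2}. Moroianu and Pilca \cite{mp} (see also \cite[\S34.4]{book}) proved an extension to all compact LCK manifolds, which we do not reprove. They use the K\"ahler identities and theorems of Gauduchon, Kourganoff \cite{k}, Tod and Gallot.

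Below, the first three steps of the original proof are replaced by the single inequality \eqref{holder}, and Gallot's theorem by the single identity \eqref{convex}. There is no restriction on the LCK rank. Besides basic calculus on manifolds, we use two textbook facts \cite[Chapter IV, \S\S4--5]{kn}:
\begin{itemize}
\item[(a)] A Riemannian manifold with a parallel subbundle $V$ of its tangent bundle is locally a Riemannian product, with factors tangent to $V$ and $V^\perp$.
\item[(b)] A local isometry from a complete Riemannian manifold to a connected one is a covering map.
\end{itemize}

Several of the ideas have earlier sources. Lemma \ref{alg} is an infinitesimal form of \cite[Lemma 2.1]{mo}, which follows \cite[\S54]{li} and \cite{kn57}. Lemma \ref{flat} is the case of Gallot's theorem that we need. The curvature norms of the two factors, and their behaviour under homotheties, were already used by Matveev and Nikolayevsky \cite{mn}; see \cite{bm,k} for related irreducibility results. Those papers study the metric completion of $\tM$, whereas we argue at a single maximum point. The principle behind Theorem \ref{kill}, that a harmonic form of constant length forces conformal fields to be Killing, goes back to Goldberg and Kobayashi \cite{gk}. H\"older's inequality is applied to such one-forms by Bangert and Katz \cite{bk}.

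\section{Affine vector fields and parallel subbundles}

A subbundle of $TM$ will be called \emph{proper} if it is different from $0$ and $TM$. The first lemma does not require compactness.

\begin{lemma}\label{alg}
Suppose that an LCK manifold $M$ carries a vector field $\xi$ which is conformal and affine, but not holomorphic. Then $M$ is LCHK, or $TM$ has a proper $D$-parallel subbundle.
\end{lemma}

\begin{proof}
The pull-backs of $J$ by the local flow of $\xi$ are skew-symmetric and $D$-parallel, and their square is $-\id$. Differentiating, we find that $A:=\Lie_\xi J\neq0$ is skew-symmetric and $D$-parallel, and that $AJ+JA=0$.

The endomorphism $A^2$ is symmetric and $D$-parallel, so its eigenvalues are constant and its eigenbundles are $D$-parallel. If none of them is proper, then $A^2=-k^2\,\id$ for a constant $k>0$, and $K:=A/k$ makes $M$ LCHK.
\end{proof}

The second result of \cite{mo} follows at once. It is not needed later.

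\begin{corollary}\label{aff}
Let $M$ be an LCK manifold which is not LCHK, and assume that $\mathrm{Hol}_0(D)$ is irreducible. Then a vector field is affine if and only if it is conformal and holomorphic.
\end{corollary}

\begin{proof}
If $\xi$ is affine, then $\Lie_\xi h$ is a parallel symmetric tensor on $\tM$, hence a multiple of $h$ by irreducibility. So $\xi$ is conformal, and it is holomorphic by Lemma \ref{alg}. The converse holds because $J$ and the conformal class determine $D$.
\end{proof}

We now examine the second alternative of Lemma \ref{alg} in the compact Vaisman case.

\begin{lemma}\label{flat}
If the tangent bundle of a compact Vaisman manifold has a proper $D$-parallel subbundle $V$, then $D$ is flat.
\end{lemma}

\begin{proof}
Let $R$ be the curvature of $D$, viewed as a tensor of type $(1,3)$, and let $R_V$ be its restriction to $V$. By (a), applied to $(\tM,h)$, we have $R=R_V\oplus R_{V^\perp}$, and $|R_V|_h$ is constant along curves tangent to $V^\perp$.

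The function $F:=|R_V|_g$ is defined and continuous on the compact manifold $M$. Its lift therefore attains a maximum at some point $p\in\tM$. By \eqref{euler}, this lift is $F=|E|_h^2\,|R_V|_h$.

Choose $0\ne v\in V_p^\perp$, and let $\gamma(s)$, for $|s|$ small, be the $D$-geodesic with $\gamma'(0)=v$. It stays tangent to $V^\perp$. By \eqref{euler}, the field $E-s\gamma'$ is parallel along $\gamma$, so $E_{\gamma(s)}$ is the parallel transport of $E_p+sv$. Hence
\begin{equation}\label{convex}
F(\gamma(s))=|E_p+sv|_h^2\cdot|R_V|_h(p).
\end{equation}
The first factor is strictly convex in $s$, while the left-hand side has a maximum at $s=0$. This forces $|R_V|_h(p)=0$, so $\max F=0$ and $R_V$ vanishes identically. Exchanging $V$ and $V^\perp$ gives $R=0$.
\end{proof}

\begin{lemma}\label{hopf}
A compact Vaisman manifold on which $D$ is flat is a diagonal Hopf manifold.
\end{lemma}

\begin{proof}
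Since $\tM$ is simply connected, parallel transport identifies all its tangent spaces with the Hermitian vector space $\CM^n$. The field $E$ thus becomes a map $\Phi:\tM\to\CM^n\setminus\{0\}$, and $DE=\id$ says that $d\Phi$ is this very identification. So $\Phi$ is holomorphic, $\Phi^*|dz|^2=h$ and $|\Phi|=|E|_h$. By \eqref{euler},
\[
\Phi^*\big(|dz|^2/|z|^2\big)=g .
\]
The metric $g$ is complete on $\tM$, so $\Phi$ is a covering by (b). As $n\ge2$, its target is simply connected, and $\Phi$ is a biholomorphism.

A deck transformation $\sigma$ is a holomorphic homothety of $h$, so in our trivialization $d\sigma$ is a constant matrix $L_\sigma\in\RM_{>0}\cdot\mathrm U(n)$. The invariance of $E$ reads $\Phi\circ\sigma=L_\sigma\Phi$. Thus $M=(\CM^n\setminus\{0\})/\Gamma$ with $\Gamma\subset\RM_{>0}\cdot\mathrm U(n)$.

The unbounded function $|z|$ cannot descend to the compact manifold $M$, so $\Gamma$ contains a contraction $L$. Being a multiple of a unitary matrix, $L$ is diagonalizable. The covering $(\CM^n\setminus\{0\})/\langle L\rangle\to M$ is finite because its total space is compact.
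\end{proof}

\section{Conformal vector fields in the compact case}

It remains to see that conformal fields on a compact Vaisman manifold are Killing and affine. This is a purely Riemannian fact.

\begin{theorem}\label{kill}
Let $(M,g)$ be a compact connected Riemannian manifold of real dimension $m\ge2$. Let $\theta$ be a closed and co-closed one-form of constant non-zero length. Then the flow of any conformal vector field preserves both $g$ and $\theta$.
\end{theorem}

\begin{proof}
Rescale $g$ and $\theta$ so that $M$ has volume $1$ and $|\theta|=1$. Norms and integrals are taken with respect to $g$. Let $\varphi$ belong to the flow, and write $\varphi^*g=\lambda^2g$ with $\lambda>0$. Then
\[
|\varphi^*\theta|=\lambda,\qquad\int_M\lambda^m=\mathrm{vol}(M,\varphi^*g)=1 .
\]
Since $\varphi$ is homotopic to the identity, $\varphi^*\theta-\theta$ is exact, hence $L^2$-orthogonal to the co-closed form $\theta$. Pythagoras' theorem and H\"older's inequality now give
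\begin{equation}\label{holder}
\int_M|\varphi^*\theta-\theta|^2=\int_M\lambda^2-1\le\Big(\int_M\lambda^m\Big)^{2/m}-1=0 .
\end{equation}
Therefore $\varphi^*\theta=\theta$ and $\lambda=|\varphi^*\theta|=1$.
\end{proof}

\begin{remark}
The mapping torus of an isometry of a compact Riemannian manifold of positive dimension carries the parallel unit one-form $dt$. Theorem \ref{kill} thus contains \cite[Theorem 3.1]{mo}, which states that conformal fields on such mapping tori are Killing.
\end{remark}

The main result, \cite[Theorem 3.2]{mo}, follows.

\begin{theorem}\label{main}
Let $\xi$ be a conformal vector field on a compact Vaisman manifold $(M,J,g)$. Then $\xi$ is Killing. If $M$ is neither LCHK nor a diagonal Hopf manifold, then $\xi$ is also holomorphic.
\end{theorem}

\begin{proof}
The Lee form is parallel and non-zero, so by Theorem \ref{kill} the flow of $\xi$ preserves $g$ and $\theta$. Hence $\xi$ is Killing, and it is affine by \eqref{weyl}. Suppose that $\xi$ is not holomorphic and that $M$ is not LCHK. Then Lemma \ref{alg} provides a proper $D$-parallel subbundle, and $M$ is a diagonal Hopf manifold by Lemmas \ref{flat} and \ref{hopf}.
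\end{proof}

\end{document}
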